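\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}

\newcommand{\Gh}{\widehat{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A proof of the graph alternative conjecture\\ below exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonato and Tardif asked whether every graph is mutually embeddable with either one or infinitely many graphs, up to isomorphism. This is known to fail even for locally finite trees. We prove that it holds for every countable locally finite graph without a non-amenable subgraph, and so for all graphs of subexponential growth. For the connected graphs in this class we also prove the stronger statement that Tyomkyn conjectured for trees. Finally, given a leafless graph whose self-embeddings form a group acting freely, we show that attaching leaves can turn it into a counterexample if and only if the group has a free subgroup of rank two.
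\end{abstract}

\section{Introduction}
\label{sec:introduction}

The Cantor--Bernstein theorem does not extend from sets to infinite graphs, and a good deal of work has gone into measuring how badly it fails. There are two natural settings for this problem. In the \emph{weak} setting an \emph{embedding} is an injective graph homomorphism. In the \emph{strong} setting it is an isomorphism onto an induced subgraph, and the word ``subgraph'' always means ``induced subgraph''. All our results hold in both settings. A \emph{twin} of $G$ is a graph that embeds into $G$ and into which $G$ embeds. Twins are counted up to isomorphism, and $G$ is one of them. For a connected graph $G$ we write $m(G)$ for the number of its connected twins. A self-embedding is \emph{proper} if it is not an automorphism.

A graph with no proper self-embedding has only one twin, whereas a single proper self-embedding tends to produce a great many. For instance, attach a leaf to every vertex on the positive $x$-axis of the grid $\mathbb{Z}^2$. Translation to the right is a proper self-embedding. Hence deleting any one leaf gives a twin, and different leaves give non-isomorphic twins. Examples of this kind suggest the \emph{graph alternative conjecture}.

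\begin{conjecture} \label{conj:alt}
Every graph has either one or infinitely many twins. If $G$ is connected, then $m(G)$ is either $1$ or infinite.
\end{conjecture}

This was first asked by Bonato and Tardif~\cite{bt1} in the strong setting. They later conjectured the second statement for trees~\cite{bt2}. For the other variants see~\cite{bbds,tyomkyn}, and for a similar conjecture on countable relational structures see~\cite{thomasse}. Tyomkyn~\cite{tyomkyn}, who settled the version for rooted trees, proposed a more precise statement in the locally finite case.

\begin{conjecture} \label{conj:loc}
Apart from the ray, every locally finite tree $T$ with a proper self-embedding has $m(T)$ infinite.
\end{conjecture}

Laflamme, Pouzet and Sauer~\cite{lps} proved the conjectures on trees for \emph{scattered} trees, that is, trees containing no subdivision of the infinite binary tree. Further classes of trees were treated by Hamann~\cite{hamann} and Abdi~\cite{abdi}. The alternative is also known for rayless graphs~\cite{bbds} and, in the strong setting, for countable cographs~\cite{hpw} and countable $\aleph_0$-categorical structures~\cite{lpsw}. None of these last three classes contains an infinite connected locally finite graph.

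In general, however, both conjectures are false. Developing an idea of Tateno, Abdi, Laflamme, Tateno and Woodrow~\cite{altw} constructed, for each $n\ge 1$, a locally finite tree other than the ray that has a proper self-embedding and exactly $n$ twins. This leaves the problem of understanding what makes the alternative fail, and where it survives. Our main result is that among locally finite graphs every failure involves non-amenability.

A non-empty locally finite graph is \emph{non-amenable} if, for some $\varepsilon>0$, every finite set $X$ of vertices has at least $\varepsilon|X|$ neighbours outside $X$.

\begin{theorem} \label{thm:main}
Let $G$ be a connected locally finite graph with no non-amenable subgraph. If $G$ has a proper self-embedding and is not a ray, then $m(G)$ is infinite.
\end{theorem}

From this we deduce the alternative with no connectivity assumption on the graph or on its twins.

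\begin{theorem} \label{thm:all}
Every countable locally finite graph with no non-amenable subgraph has either one or infinitely many twins.
\end{theorem}

Balls in a non-amenable graph grow exponentially. So the two theorems cover all graphs of subexponential growth, among them all subgraphs of $\mathbb{Z}^d$, and no bound on the degrees is needed. Theorem~\ref{thm:main} also contains the result of~\cite{lps} on locally finite scattered trees, since a non-amenable tree has no isolated end and hence is not scattered.

Our last result identifies exactly which symmetry is needed to build a counterexample on a given graph. Call a connected locally finite graph $F$ of minimum degree at least $2$ a \emph{frame} if all its self-embeddings are automorphisms and only the identity fixes a vertex. By a theorem of Leemann and de la Salle~\cite{lds}, every infinite finitely generated group that is neither abelian nor generalised dicyclic is the full automorphism group of one of its locally finite Cayley graphs. Such a Cayley graph is a frame. For $A\subseteq V(F)$, let $F[A]$ be obtained from $F$ by attaching a leaf to each vertex in $A$.

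\begin{theorem} \label{thm:free}
For every frame $F$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Aut(F)$ has a free subgroup of rank two.
\item[(b)] For every $n\ge 1$, some $F[A]$ has a proper self-embedding and satisfies $m(F[A])=n$.
\item[(c)] Some $F[A]$ has a proper self-embedding and finitely many connected twins.
\end{enumerate}
\end{theorem}

In particular, as we shall see, there are counterexamples whose exponential growth rate is arbitrarily close to $1$.

The proofs for trees rest on Halin's description of their self-embeddings~\cite{halin}. For general graphs an embedding may shorten distances and merge ends, and extending the fixed point theory of trees to graphs is posed as a problem in~\cite{hamann}. We take a different route. If $f$ is a proper self-embedding and $m(G)$ is finite, we find a second self-embedding $g$ that makes an exact copy of the region where $f$ fails to be a local isomorphism. We then show that the image of a vertex under a word in $f$ and $g$ almost determines the last power of $f$ in that word. This yields a set of vertices with a doubling property. The one obstacle to recovering the power is dealt with by Willis's theory of totally disconnected groups.

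Section~\ref{sec:few} collects the properties of graphs with fewer than $2^{\aleph_0}$ connected twins. Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Section~\ref{sec:mainproof}, and Theorem~\ref{thm:free} in Section~\ref{sec:free}. We close in Section~\ref{sec:remarks} with some open problems.

\section{Graphs with few twins}
\label{sec:few}

From now on all graphs are locally finite. For a finite set $X\subseteq V(G)$, let $B_G(X,r)$ be the set of vertices at distance at most $r$ from $X$, and let $\sigma_G(X,r)$ be the number of edges of $G$ that meet $B_G(X,r)$. We write $x_n\to\infty$ if the sequence of vertices $x_n$ takes each value only finitely often.

For an embedding $\phi\colon G\to H$ put
\[
Z(\phi)=\{v\in V(G) : \deg_H\phi(v)>\deg_G v\}.
\]
We say that $\phi$ is \emph{full} on a set of vertices if this set avoids $Z(\phi)$. The following facts are immediate.

\begin{enumerate}
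\item[(F1)] A composition $\psi\phi$ is full on $X$ if and only if $\phi$ is full on $X$ and $\psi$ is full on $\phi(X)$.
\item[(F2)] If $\phi$ is full on $B_G(X,r)$, then it maps $B_G(X,r+1)$ onto $B_H(\phi(X),r+1)$, and it restricts to an isomorphism between the graphs induced on the two balls of radius $r$. If $Z(\phi)=\emptyset$ and $H$ is connected, then $\phi$ is an isomorphism.
\item[(F3)] We have $\sigma_G(X,r)\le\sigma_H(\phi(X),r)$, with equality if and only if $\phi$ is full on $B_G(X,r)$.
\end{enumerate}

We shall also use compactness in the following form. Consider a sequence of embeddings into $H$, defined on a connected graph $G$ or on larger and larger balls of $G$. If they send a fixed vertex into a finite set, then a subsequence converges pointwise to an embedding of $G$.

Facts (F2) and (F3) give a version of the rigidity lemma for rooted trees in~\cite{tyomkyn}.

\begin{lemma} \label{lem:rooted}
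Let $\phi\colon G\to H$ be an embedding of connected graphs and let $o\in V(G)$. If $\sigma_G(o,r)=\sigma_H(\phi(o),r)$ for all $r$, then $\phi$ is an isomorphism. \qed
\end{lemma}

Let us call a connected graph $G$ \emph{taut} if there is no infinite strictly decreasing sequence of connected subgraphs of $G$ that all contain the image of one self-embedding. The next two lemmas show that tautness separates countably many twins from continuum many. They extend to graphs Theorems~2 and~3 of~\cite{tyomkyn}.

\begin{lemma} \label{lem:continuum}
If a connected graph $G$ is not taut, then $m(G)=2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $H_1\supsetneq H_2\supsetneq\dotsb$ be connected subgraphs containing $\phi(G)$. Choose an edge $e_k$ (in the strong setting, a vertex) that lies in $H_k$ but not in $H_{k+1}$. Choose also a finite connected subgraph $P_k$ of $H_k$ that contains $e_k$ and meets $\phi(G)$. Then $e_k\notin P_j$ for $j>k$, and by passing to a subsequence we may assume this for all $j\ne k$.

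For $I\subseteq\mathbb{N}$ let $G_I$ be the smallest subgraph containing $\phi(G)$ and all $P_k$ with $k\in I$. It is a connected twin of $G$, and it contains $e_k$ exactly when $k\in I$. Let $I$ run through a chain of $2^{\aleph_0}$ subsets of $\mathbb{N}$, and root all the $G_I$ at the same vertex of $\phi(G)$. By Lemma~\ref{lem:rooted} these rooted graphs are pairwise non-isomorphic. A countable graph has only countably many possible roots, so $m(G)=2^{\aleph_0}$.
\end{proof}

\begin{lemma} \label{lem:taut}
Let $G$ be taut, and let $H$ be a connected subgraph containing the image of a self-embedding. Then
\begin{enumerate}
\item[(i)] only finitely many edges outside $H$ meet $H$;
\item[(ii)] all but finitely many vertices outside $H$ have degree $2$ in $G$.
\end{enumerate}
Consequently $m(G)\le\aleph_0$, and $Z(\phi)$ is finite for every embedding $\phi$ of a connected twin of $G$ into $G$.
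\end{lemma}

\begin{proof}
If (i) fails, add all these edges to $H$, together with their ends, and then remove them one at a time. In the strong setting do this with their ends outside $H$. Either way we contradict tautness.

Suppose that (ii) fails. By (i), there is an infinite set $S$ of vertices of degree other than $2$ that are at distance at least $3$ from $H$ and from each other. A spanning tree of $H$ and the stars at the vertices of $S$ form a forest. Extend it to a spanning tree of $G$, rooted in $H$. In this tree no vertex of $S$ has exactly one child, and no descendant of a vertex of $S$ lies in $H$.

By Ramsey's theorem, $S$ contains an infinite antichain or an infinite chain of the tree-order. A chain lies on a ray, and choosing for each of its members a child off that ray again gives an infinite antichain outside $H$. Now delete from $G$ the members of the antichain one at a time, each together with its descendants. This contradicts tautness.

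Finally, by (i) the image of a connected twin is a component of $G$ minus a finite set of edges. Both remaining assertions follow.
\end{proof}

In a taut graph, long products of proper self-embeddings push every vertex to infinity.

\begin{lemma} \label{lem:escape}
Let $G$ be taut and let $s_1,s_2,\dotsc$ be proper self-embeddings. Suppose that $\phi_n$ are self-embeddings with $\phi_n(G)\subseteq s_1\dotsm s_{k_n}(G)$, where $k_n\to\infty$. Then $\phi_n(x)\to\infty$ for every vertex $x$.
\end{lemma}

\begin{proof}
Otherwise a subsequence converges to a self-embedding $\phi$. Each vertex and each edge of $\phi(G)$ lies in $\phi_n(G)$ for infinitely many $n$. So $\phi(G)$ is contained in all the connected subgraphs $s_1\dotsm s_k(G)$, and these are strictly decreasing.
\end{proof}

A \emph{word} over a set of self-embeddings will also stand for the composition of its letters. Although embeddings need not preserve distances, the next lemma says that a ball around $w(x)$ is determined by the rightmost few letters of $w$.

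\begin{lemma} \label{lem:words}
Let $G$ be taut, let $X\subseteq V(G)$ be finite, and consider words over a finite set of proper self-embeddings.
\begin{enumerate}
\item[(i)] For each finite set $Y$, only finitely many words $w$ satisfy $w(X)\cap Y\ne\emptyset$.
\item[(ii)] For each $r$ there is an $L$ such that, whenever $w$ has length at least $L$, every word is full on $B_G(w(X),r)$.
\item[(iii)] For each $r$, the size of $B_G(w(X),r)$ is bounded independently of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then infinitely many words send one and the same vertex $x$ to one and the same vertex $y$. By K\"onig's lemma there is an infinite sequence of letters each of whose initial segments begins one of these words. This contradicts Lemma~\ref{lem:escape}.

We prove (ii) by induction on $r$, for all $X$ at once. For $r=0$ it follows from (F1) and (i), with $Y$ the union of the finite sets $Z(s)$ over all letters $s$. Suppose that $L$ works for $X$ and $r$. Let $X'$ be the union of the balls $B_G(w(X),r+1)$ over all words $w$ of length $L$, and let $L'$ work for $X'$ and $0$. If $w$ has length $L$ and $w'$ has length at least $L'$, then (F2) gives
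\[
B_G(w'w(X),r+1)=w'\bigl(B_G(w(X),r+1)\bigr)\subseteq w'(X').
\]
Every word is full on this set, so $L+L'$ works for $X$ and $r+1$.

By (ii) and (F2), for long words $w$ the size of $B_G(w(X),r)$ depends only on the rightmost $L$ letters. This gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

Until the end of the proof of Theorem~\ref{thm:main}, let $G$ be a connected graph, other than a ray, with a proper self-embedding $f$ and with $m(G)$ finite. By Lemma~\ref{lem:continuum}, $G$ is taut. Our task is to find a non-amenable subgraph.

We first make $f$ invertible. Let $\Gh$ be the union of a chain $G=G_0\subsetneq G_1\subsetneq\dotsb$ of copies of $G$, where $G_k$ lies in $G_{k+1}$ as $f(G)$ lies in $G$. Then $f$ extends to an automorphism of $\Gh$ with $G_k=f^{-k}(G)$. The degree in $G_k$ of a vertex $v\in V(G)$ is $\deg_G f^k(v)$, which is eventually constant by Lemma~\ref{lem:words}. So $\Gh$ is connected and locally finite. The same lemma shows that all orbits of $f$ are infinite.

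Write $\iota\colon G\to\Gh$ for the inclusion. Thus $Z(\iota)$ consists of the vertices of $G$ that meet an edge of $\Gh$ outside $G$. The map $\iota$ is full on a set if and only if all $f^k$ with $k\ge 0$ are full on it, so
\[
Z(\iota)=\{v\in V(G) : f^k(v)\in Z(f)\text{ for some }k\ge 0\}.
\]
Here and below, $Z(f)$ and the fullness of words refer to self-embeddings of $G$.

Since $G$ is an infinite connected proper subgraph of $\Gh$ and is not a ray, $\Gh$ is not a double ray. We may therefore fix a vertex $o\in V(G)$ whose degree in $\Gh$ is not $2$.

Let $Y$ consist of $Z(\iota)$ and all vertices outside $G$ whose degree in $\Gh$ is not $2$. We claim that
\begin{equation} \label{eq:Y}
Y\subseteq\bigcup_{k\ge 0}f^{-k}(Y_0)\qquad\text{for some finite set }Y_0 .
\end{equation}
For $Z(\iota)$ this holds because $Z(f)$ is finite. Every vertex outside $G$ has the form $f^{-k}(d)$, where $k\ge 1$ and $d$ lies in $D=V(G)\setminus V(f(G))$. The set $D$ meets each orbit of $f$ at most once, so $D\cap Z(\iota)$ is finite. By Lemma~\ref{lem:taut}(ii), all but finitely many vertices of $D$ therefore have degree $2$ in $\Gh$. This proves~\eqref{eq:Y}.

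The following lemma is the only place where we need $m(G)$ to be finite rather than countable.

\begin{lemma} \label{lem:recur}
For each $n$, let $H_n\subseteq\Gh$ be a connected twin of $G$ with $H_n\subsetneq G$ or $G\subsetneq H_n$. Suppose that $H_n$ and $G$ have the same edges meeting $B_G(o,n)$. Then, after passing to a subsequence, there are embeddings $\gamma_n\colon H_n\to G$ such that $\gamma_n(o)\to\infty$ and, for each $r$, all but finitely many $\gamma_n$ are full on $B_G(o,r)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we have isomorphisms $\psi_n\colon H_n\to H$ onto a single graph $H$. Suppose that $\psi_n(o)=h$ for infinitely many $n$. Then $\sigma_H(h,r)=\sigma_G(o,r)$ for all $r$. For any one of these $n$ it follows that $\sigma_{H_n}(o,r)=\sigma_G(o,r)$ for all $r$, and Lemma~\ref{lem:rooted} gives $H_n=G$, a contradiction. Hence $\psi_n(o)\to\infty$.

Now fix an embedding $e\colon H\to G$. As $Z(e)$ is finite, the maps $\gamma_n=e\psi_n$ are as required.
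\end{proof}

We apply this twice, first to subgraphs of $G$ and then to supergraphs.

\begin{lemma} \label{lem:infinite}
The set $Z(\iota)$ is infinite.
\end{lemma}

\begin{proof}
Suppose that it is finite. We first observe that
\begin{equation} \label{eq:avoid}
\text{every finite subset of $V(\Gh)$ avoids $f^k(G)$ for all large $k$.}
\end{equation}
Indeed, enlarge the subset to a finite connected subgraph of $\Gh$ with an edge outside $G$. If this subgraph meets $f^k(G)$, then it meets $f^k(Z(\iota))$. That happens for only finitely many $k\ge 0$.

Given $n$, put $B=B_G(o,n+1)$. Choose $j\ge 0$ such that $y=f^j(o)$ lies neither in $Z(\iota)$ nor in $B_G(o,n+2)$; then $\deg_G y\ne 2$. Next choose $k$ such that $f^k(G)$ avoids $B$ and $B_G(y,1)$. Let $Q$ be a shortest path in $G$ from $B$ to $f^k(G)$, and let $H_n$ be the subgraph of $G$ induced on $B\cup V(Q)\cup V(f^k(G))$. This is a connected twin of $G$. If it were all of $G$, then $y$ and its neighbours would be inner vertices of the induced path $Q$, giving $\deg_G y=2$. So Lemma~\ref{lem:recur} applies to the graphs $H_n$.

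Since $Z(\iota)$ is finite, the resulting embeddings $\iota\gamma_n$ are full on larger and larger balls around $o$. Fix a vertex $x$ with $\deg_G x\ne 2$. For large $n$ the degree of $\gamma_n(x)$ in $\Gh$ is not $2$. By~\eqref{eq:avoid} every orbit of $f$ has a vertex outside $G$, so by~\eqref{eq:Y} the vertices of degree other than $2$ in $\Gh$ form finitely many orbits. Composing the maps $\iota\gamma_n$ with suitable powers of $f$, we can thus keep the images of $x$ in a finite set. A limit of these maps is an embedding $G\to\Gh$ that is full everywhere. Hence $G\cong\Gh$.

In $\Gh$ the finite set $Z(\iota)$ separates two infinite sets of vertices of degree other than $2$, namely the two tails of the orbit of $o$. No finite set does this in $G$. Indeed, it avoids one of the connected graphs $f^k(G)$, and by Lemma~\ref{lem:taut}(ii) that graph contains all but finitely many of the vertices whose degree in $G$ is not $2$. This is a contradiction.
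\end{proof}

\begin{lemma} \label{lem:copy}
For every finite set $X\subseteq V(G)$ there is a proper self-embedding $g$ of $G$ such that $\iota g$ is full on $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:infinite}, infinitely many edges of $\Gh$ outside $G$ meet $G$. Let $H_n$ be the smallest subgraph of $\Gh$ containing $G$ and one such edge, chosen so far away that no new edge of $H_n$ meets $B_G(o,n)$. As $H_n$ lies in some $G_k$, it is a twin of $G$. Take the embeddings $\gamma_n$ of Lemma~\ref{lem:recur}, and let $g_n$ be their restrictions to $G$. These are proper self-embeddings, and for large $n$ they are full on $X$.

It remains to show that $g_n(X)$ avoids $Z(\iota)$ for all large $n$. If not, then for some $x\in X$ and infinitely many $n$ we have $f^{k_n}g_n(x)\in Z(f)$ with $k_n\ge 0$. Since $g_n(x)$ is at bounded distance from $g_n(o)$, it tends to infinity, and so $k_n\to\infty$. This contradicts Lemma~\ref{lem:escape}, applied to the maps $f^{k_n}g_n$.
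\end{proof}

We shall recognise non-amenability by means of the usual doubling criterion.

\begin{lemma} \label{lem:doubling}
Let $P\subseteq V(G)$ be non-empty and let $K\in\mathbb{N}$. Suppose that the balls $B_G(p,K+1)$ with $p\in P$ have bounded size, and that $|P\cap B_G(X,K)|\ge 2|X|$ for every finite $X\subseteq P$. Then the subgraph $G'$ induced on the vertices within distance $K$ of $P$ is non-amenable.
\end{lemma}

\begin{proof}
Let $\Delta$ bound the sizes of the balls. It also bounds the degrees in $G'$. Every path of length at most $K$ starting in $P$ lies in $G'$. So for a finite set $X\subseteq V(G')$, the ball $B_{G'}(X,K)$ contains at least $|X|/\Delta$ vertices of $P$. Choose $t$ with $2^t\ge 2\Delta$ and put $r=(t+1)K$. Doubling $t$ times gives $|B_{G'}(X,r)|\ge 2|X|$.

Each vertex of $B_{G'}(X,r)\setminus X$ is within distance $r$ in $G'$ of a neighbour of $X$ outside $X$. Hence there are at least $(\Delta+1)^{-r}|X|$ such neighbours.
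\end{proof}

The last ingredient is the existence of tidy subgroups, due to Willis~\cite{willis}; see also M\"oller~\cite{moller}. We need it in the following form. \emph{For every element $f$ of a totally disconnected locally compact group there are a compact open subgroup $U$ and an integer $s\ge 1$ such that}
\begin{equation} \label{eq:willis}
[U : U\cap f^{-n}Uf^{n}]=s^n\qquad\text{for all }n\ge 0.
\end{equation}
We apply this to $\Lambda=\Aut(\Gh)$ with the topology of pointwise convergence. Since $\Gh$ is connected and locally finite, the pointwise stabilisers of non-empty finite sets are compact open subgroups. They form a base of neighbourhoods of the identity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U\le\Lambda$ and $s$ as in~\eqref{eq:willis}. In each of the following two cases we verify the hypothesis of Lemma~\ref{lem:doubling}.

\medskip
\textbf{Case 1.} $s\ge 2$. Here we use the tree of cosets from~\cite{moller}. By~\eqref{eq:willis}, the double coset $Uf^{-n}U$ consists of $s^n$ left cosets of $U$. Define the \emph{children} of a coset $hU$ to be the $s$ cosets in $hUf^{-1}U$. The $n$th generation of descendants of $U$ has at most $s^n$ members and includes the cosets in $Uf^{-n}U$, so it consists of exactly these. Double cosets of different sizes are disjoint. Therefore $U$ and its descendants form a rooted tree $\mathcal{T}$ in which every node has $s$ children. The subtree consisting of the child $f^{-1}U$ and its descendants is $f^{-1}\mathcal{T}$.

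For each coset $c$ choose $h\in c$ and put $p(c)=h(o)$. As $Uf^{-1}U$ is compact, there is a $K_1$ such that $d_{\Gh}(p(c),p(c'))\le K_1$ whenever $c'$ is a child of $c$. The stabiliser of $o$ meets only finitely many cosets of $U$, say $C$, so $p$ takes each value at most $C$ times. Choose $t$ with $s^t\ge 2C$, and put $K=tK_1$.

Call a coset \emph{bad} if one of its elements sends $o$ to within distance $K$ of $Y$ in $\Gh$. By~\eqref{eq:Y}, the bad cosets lie in finitely many sequences of the form $(f^{-k}c)_{k\ge 0}$. Once a term of such a sequence belongs to $\mathcal{T}$, all later terms belong to $f^{-1}\mathcal{T}$. So $\mathcal{T}\setminus f^{-1}\mathcal{T}$ contains only finitely many bad cosets. Since $s\ge 2$, some node and its descendants form a subtree $\mathcal{T}'$ with no bad coset at all. Put $P=p(\mathcal{T}')$.

A vertex of $P$ has degree other than $2$ in $\Gh$ and does not lie in $Y$, so it lies in $G$. Its distance from $Z(\iota)$ exceeds $K$, so all paths of length at most $K$ starting from it lie in $G$ as well. The balls of radius $K+1$ around vertices of $P$ have bounded size, because $P\subseteq\Lambda(o)$.

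Given a finite set $X\subseteq P$, choose for each of its vertices a preimage in $\mathcal{T}'$. The descendants of these nodes after exactly $t$ generations are $s^t|X|$ distinct nodes. Their images are at least $2|X|$ vertices of $P\cap B_G(X,K)$, as required.

\medskip
\textbf{Case 2.} $s=1$, that is, $fUf^{-1}\subseteq U$. Choose a finite set $W\ni o$ whose pointwise stabiliser lies in $U$. The orbits of $U$ are finite, so we may take $W$ to be $U$-invariant. Replacing $U$, $W$ and $o$ by $f^kUf^{-k}$, $f^k(W)$ and $f^k(o)$ for a large $k$, we may also assume that $W\subseteq V(G)$. Write $W_j=f^j(W)$ for $j\ge 0$, and let $N_\rho$ be the subgraph of $\Gh$ induced on $B_{\Gh}(W,\rho)$.

For all large $\rho$, the graph $N_\rho$ contains $f^{-1}(W)$ and has the following property.
\begin{enumerate}
\item[($*$)] If an automorphism of $N_\rho$ agrees on $W$ with an element of $U$, then it also agrees on $f^{-1}(W)$ with an element of $U$.
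\end{enumerate}
Otherwise take counterexamples with $\rho\to\infty$. They preserve $W$, and hence distances from $W$, so a subsequence converges to an automorphism of $\Gh$. The limit agrees on $W$ with an element of $U$, and therefore lies in $U$. But late terms of the subsequence agree with it on $f^{-1}(W)$, a contradiction.

Fix $\rho$ satisfying ($*$) and so large that $\iota$ is not full on $B_G(W,\rho)$. Put $\tau=\sigma_{\Gh}(W,\rho)$. By Lemma~\ref{lem:words}(ii), $\iota$ is full on $B_G(W_j,\rho)$ for all but finitely many $j$. Use Lemma~\ref{lem:copy} to choose a proper self-embedding $g$ such that $\iota g$ is full on each of the exceptional balls. From now on words are taken over $\{f,g\}$. Let $L$ be given by Lemma~\ref{lem:words}(ii) for $W$ and $\rho$.

For $j\ge L$ both $\iota$ and $\iota g$ are full on $B_G(W_j,\rho)$. This is not so for $j=0$. Let $J$ be the largest $j$ for which it is not so. By the choice of $g$, exactly one of $\iota$ and $\iota g$ is full on $B_G(W_J,\rho)$. Comparing both $\tau=\sigma_{\Gh}(W_j,\rho)$ and $\sigma_{\Gh}(g(W_j),\rho)$ with $\sigma_G(W_j,\rho)$ by means of (F3), we see that they are equal for $j>J$ and different for $j=J$.

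Let $\mathcal{A}$ be the set of words of the form $\alpha=uf^Lg$, where $u$ is any word. Both $u$ and $\iota$ are full on $B_G(f^Lg(W_j),\rho)$, and $f$ is an automorphism of $\Gh$. Hence $\sigma_G(\alpha(W_j),\rho)=\sigma_{\Gh}(g(W_j),\rho)$. So for every $\alpha\in\mathcal{A}$ we have
\begin{equation} \label{eq:detect}
\sigma_G(\alpha(W_j),\rho)=\tau\ \text{ for }j>J,\qquad \sigma_G(\alpha(W_J),\rho)\ne\tau .
\end{equation}
Moreover, for $j>J$, facts (F3) and (F2) show that $\alpha f^j$ restricts to an isomorphism from $N_\rho$ onto the subgraph of $G$ induced on $B_G(\alpha(W_j),\rho)$.

\medskip
\textbf{Claim.} Let $\alpha,\beta\in\mathcal{A}$ and $i,i'\ge J$. If $\alpha f^i$ and $\beta f^{i'}$ agree on $W$, then $i=i'$ and $\alpha(W_J)=\beta(W_J)$.

\medskip
To see this, assume that $d=i'-i\ge 0$. We show, for $j=i,i-1,\dotsc,J$ in turn, that there is a $v_j\in U$ with
\[
\alpha f^j=\beta f^{j+d}v_j\quad\text{on }W.
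\]
For $v_i$ take the identity. Suppose that $v_j$ has been found and $j>J$. Since $v_j(W)=W$, we have $\alpha(W_j)=\beta(W_{j+d})$. So $\alpha f^j$ and $\beta f^{j+d}$ map $N_\rho$ isomorphically onto the same graph. Thus $(\beta f^{j+d})^{-1}\alpha f^j$ is an automorphism of $N_\rho$ that agrees with $v_j$ on $W$. By ($*$) it agrees on $f^{-1}(W)$ with some $v\in U$. For $x\in W$ we get
\[
\alpha f^{j-1}(x)=\beta f^{j+d}vf^{-1}(x)=\beta f^{j-1+d}(fvf^{-1})(x),
\]
so we may take $v_{j-1}=fvf^{-1}\in U$. At $j=J$ we obtain $\alpha(W_J)=\beta(W_{J+d})$, and~\eqref{eq:detect} forces $d=0$. This proves the claim.

Now put $P=\{\alpha(o):\alpha\in\mathcal{A}\}$, and for each $p\in P$ choose $\alpha_p\in\mathcal{A}$ with $\alpha_p(o)=p$. Let $M=\max(J,L)$. For $i\ge M$ the word $\alpha_pf^ig$ lies in $\mathcal{A}$, so
\[
q(p,i)=\alpha_pf^ig(o)
\]
is a vertex of $P$. We show that the map $(p,i)\mapsto q(p,i)$ has fibres of bounded size.

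Choose $r$ such that $W\subseteq B_G(g(o),r)$ and $o\in B_G(W_J,r)$. If $q(p,i)=q$, then $\alpha_pf^i$ maps $W$ into $B_G(q,r)$. By Lemma~\ref{lem:words}(iii) this leaves a bounded number of possibilities for the restriction of $\alpha_pf^i$ to $W$. By the claim, each of them determines $i$ and the set $\alpha_p(W_J)$. Finally, $p$ lies in $B_G(\alpha_p(W_J),r)$, whose size is again bounded. So there is a $C$ such that each vertex equals $q(p,i)$ for at most $C$ pairs $(p,i)$.

Let $K$ be the largest of the distances $d_G(o,f^ig(o))$ with $M\le i<M+2C$. For these $i$ we have $d_G(p,q(p,i))\le K$. If $X\subseteq P$ is finite, the corresponding $2C|X|$ pairs $(p,i)$ with $p\in X$ give at least $2|X|$ vertices of $P\cap B_G(X,K)$. The balls $B_G(p,K+1)$ have bounded size by Lemma~\ref{lem:words}(iii). So Lemma~\ref{lem:doubling} applies in this case too.
\end{proof}

Together with Lemmas~\ref{lem:continuum} and~\ref{lem:taut}, Theorem~\ref{thm:main} determines $m(G)$ exactly.

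\begin{corollary}
Let $G$ be a connected locally finite graph with no non-amenable subgraph. If $G$ is a ray or has no proper self-embedding, then $m(G)=1$. Otherwise $m(G)=\aleph_0$ if $G$ is taut, and $m(G)=2^{\aleph_0}$ if it is not.
\end{corollary}

To pass to disconnected graphs we replace all mutually embeddable components at once, as is done with the branches of a rooted tree in~\cite{bt2,tyomkyn}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $G$ be as in the theorem, and let $G'$ be obtained by deleting its isolated vertices. Every self-embedding of $G$ restricts to one of $G'$. If $G'$ has no proper self-embedding, then every twin of $G$ consists of $G'$ and as many isolated vertices as $G$ has, so there is only one twin. We may therefore assume that $G'$ has a proper self-embedding $f$.

Suppose first that $G'$ has distinct components $C_1,C_2,\dotsc$, each of which embeds into the next. Mapping $C_i$ into $C_{2i}$ for all $i$, and fixing all other components, leaves infinitely many components unused. Each of them can receive an isolated vertex. So $G'$ together with any finite number of isolated vertices is a twin of $G$, and we are done.

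Now suppose that there is no such sequence. Then, under the map that $f$ induces on components, every component eventually reaches a periodic one. If no component has a proper self-embedding, then $f$ restricts to an automorphism of the union of the periodic components. By injectivity there are then no other components, so $f$ is not proper. Hence some component $C$ has a proper self-embedding.

If $C$ is a ray, then adding any finite number of isolated edges to $G$ gives a twin. These twins are pairwise non-isomorphic, since by our assumption $G$ has only finitely many isolated edges. If $C$ is not a ray, then by Theorem~\ref{thm:main} it has infinitely many connected twins $C'$. For each of them, replace every component of $G$ that is a twin of $C$ by a copy of $C'$. Again we obtain infinitely many twins of $G$.
\end{proof}

\section{Free groups}
\label{sec:free}

Let $F$ be a frame and let $\Gamma=\Aut(F)$. An embedding $F[A]\to F[A']$ maps $F$ into $F$, because $F$ has minimum degree at least $2$. It therefore restricts to some $\gamma\in\Gamma$ and sends leaves to leaves. So the embeddings $F[A]\to F[A']$ correspond to the elements $\gamma\in\Gamma$ with $\gamma A\subseteq A'$. Up to isomorphism, the connected twins of $F[A]$ are the graphs $F[A']$ with $\gamma A\subseteq A'\subseteq A$ for some $\gamma$. In the strong setting there are no other twins.

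Say that $A'$ is \emph{near} $A$ if $A\sd A'$ is finite. In that case define its \emph{index} by $\chi(A')=|A\setminus A'|-|A'\setminus A|$. The elements $\gamma$ with $\gamma A$ near $A$ form a subgroup. For such $\gamma$ and all $A'$ near $A$ we have
\begin{equation} \label{eq:index}
\chi(\gamma A')=\chi(\gamma A)+\chi(A').
\end{equation}

The idea of building in isomorphisms that absorb finite changes goes back to Tateno (see~\cite{altw}) and to Tyomkyn~\cite{star}. A free group lets us prescribe all these isomorphisms independently of each other.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Clearly (b) implies (c).

Assume (a) and fix $n$. The group $\Gamma$ has a free subgroup $\Phi$ with an infinite basis $t_1,t_2,\dotsc$. Let $\Phi_i=\langle t_1,\dotsc,t_i\rangle$. Since $\Gamma$ acts freely, we may identify $\Phi$ with one of its orbits in $V(F)$. Note that an element of $\Gamma$ that maps some point of this orbit into the orbit must belong to $\Phi$.

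List all pairs of finite subsets of $\Phi$ as $(E_i,E_i')$, $i\ge 1$, with repetitions allowed, in such a way that $E_i,E_i'\subseteq\Phi_{i-1}$. We want a set $A\subseteq\Phi$, not containing the identity, such that
\begin{equation} \label{eq:prescribe}
t_i(A\sd E_i)=A\sd E_i'
\end{equation}
for every $i$. In terms of indicator functions this says that
\[
1_A(t_ix)\equiv 1_A(x)+1_{E_i}(x)+1_{E_i'}(t_ix)\pmod 2\qquad\text{for all }x\in\Phi.
\]
The pairs $\{x,t_ix\}$ are the edges of a tree on $\Phi$. So these conditions have a unique solution, and the first $i-1$ of them determine $A\cap\Phi_{i-1}$. In particular they determine the indices of $A\sd E_i$ and $A\sd E_i'$. We impose the conditions one after another, with one change: whenever these two indices are not congruent modulo $n$, we first replace $(E_i,E_i')$ by $(\emptyset,\emptyset)$.

By~\eqref{eq:index} and~\eqref{eq:prescribe}, the group $\Phi$ now permutes the sets near $A$, and two of them lie in the same orbit if and only if their indices are congruent modulo $n$. The set $A$ is infinite, since otherwise adding $n$ points to it would give a translate of $A$ of a different size.

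Choose sets $A=A_0\supset A_1\supset\dots\supset A_n$ with $|A\setminus A_k|=k$. Then $A_n$ is a translate of $A$. So $F[A]$ has a proper self-embedding, and $F[A_0],\dotsc,F[A_{n-1}]$ are twins of it. They are pairwise non-isomorphic, because an isomorphism would belong to $\Phi$. On the other hand, if $\gamma A\subseteq A'\subseteq A$, then $\gamma\in\Phi$. Hence $A'$ is near $A$, and so it is a translate of one of $A_0,\dotsc,A_{n-1}$. Thus $m(F[A])=n$, which proves (b).

Finally assume (c), and let $f$ be a proper self-embedding of $G=F[A]$, where $m(G)$ is finite. As $G$ contains $F$, it is not a ray. The set $Z(f)$ is finite and non-empty. Lemma~\ref{lem:copy} gives a self-embedding $g$ such that $f^kg$ is full on $Z(f)$ for all $k\ge 0$. By (F1), the map $gf^k$ is not full on $Z(f)$ for any $k\ge 1$. So $g$ commutes with no positive power of $f$.

Regard $f$ and $g$ as elements of $\Gamma$, and let $\Gamma_0=\langle f,g\rangle$. By Lemma~\ref{lem:taut}(i), the sets $fA$ and $gA$ are near $A$. So by~\eqref{eq:index}, the map $\gamma\mapsto\chi(\gamma A)$ is a homomorphism $\Gamma_0\to\mathbb{Z}$, and it is positive on $f$. Choose $x\in A\setminus fA$ and put
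\[
S=\{\gamma\in\Gamma_0 : \gamma(x)\in A\}.
\]
Because the action is free, each left translate of $S$ differs from $S$ in a finite set. Moreover, $S$ contains all positive powers of $f$ and no negative ones. Thus the finitely generated group $\Gamma_0$ has more than one end. It is a standard consequence of Stallings's theorem~\cite{stallings} that such a group either is virtually cyclic or has a free subgroup of rank two.

If $\Gamma_0$ were virtually cyclic, then $\langle f^k\rangle$ would be normal for some $k\ge 1$, and so $gf^kg^{-1}=f^{\pm k}$. The homomorphism to $\mathbb{Z}$ excludes the minus sign, and the choice of $g$ excludes the plus sign. Hence (a) holds.
\end{proof}

For an example, colour the edges of the cubic tree properly with three colours. Replace the edges of the three colours by paths of lengths $\ell$, $\ell+2$ and $\ell+4$, where $\ell\ge 5$ is odd. Since $\ell+4<2\ell$, a self-embedding maps each of these paths onto one of the same length, so it is an automorphism. The lengths being odd and distinct, only the identity fixes a vertex. We thus have a frame whose group is $\mathbb{Z}_2*\mathbb{Z}_2*\mathbb{Z}_2$, and this group has a free subgroup of rank two. Theorem~\ref{thm:free} now gives trees with any prescribed finite number of twins, as in~\cite{altw}, whose balls of radius $r$ have $O(2^{r/\ell})$ vertices. So no exponential bound on the growth is enough to guarantee the alternative.

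\section{Concluding remarks}
\label{sec:remarks}

In terms of large-scale geometry, the hypothesis of Theorem~\ref{thm:main} cannot be weakened. Within the connected graphs of bounded degree, consider a class closed under connected subgraphs and under quasi-isometry. If it has a non-amenable member, then by a theorem of Benjamini and Schramm~\cite{bs} it contains a non-amenable tree. Such a tree is quasi-isometric to the cubic tree, and hence to the counterexamples just described. So $m(G)$ is $1$ or infinite throughout the class if and only if no member of the class is non-amenable.

For a single graph the algebra gives finer information than the geometry. There are non-amenable groups without free subgroups of rank two, and by Theorem~\ref{thm:free} no counterexample can be obtained by attaching leaves to a frame with such a group. We have not been able to produce a free group in general, because our appeal to Stallings's theorem breaks down when vertex stabilisers are infinite. The first case to consider is the following.

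\begin{conjecture}
Let $F$ be a connected locally finite vertex-transitive graph. If $1<m(F[A])<\aleph_0$ for some $A\subseteq V(F)$, then $\Aut(F)$ has a free subgroup of rank two that acts freely on $V(F)$.
\end{conjecture}

Our methods say nothing about graphs with vertices of infinite degree, where even Lemma~\ref{lem:rooted} fails. The infinite star shows that Theorem~\ref{thm:main} does not extend to them. However, the definition of non-amenability makes sense for all graphs, and in view of~\cite{bbds,lps} we expect Theorem~\ref{thm:all} to extend.

\begin{conjecture}
Every graph with no non-amenable subgraph has either one or infinitely many twins.
\end{conjecture}

\end{document}
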